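\documentclass[11pt, a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{claim}[equation]{Claim}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[McMillan's theorem in multiply connected domains]{McMillan's Twist Theorem for Multiply Connected Domains with Uniformly Perfect Complement}
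\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Brownian motion in a plane domain with uniformly perfect complement winds around its exit point infinitely many times in both directions, unless it exits through the absolutely continuous part of harmonic measure. In that case its argument about the exit point has oscillation exactly $\pi$. This extends McMillan's twist point theorem from simply connected domains to domains of arbitrary connectivity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned here with the winding of planar Brownian motion around the point at which it leaves a domain. In a simply connected domain this is described by McMillan's twist point theorem \cite{Mc}. Almost surely, either the domain has an inner tangent at the exit point, or the path spirals around that point infinitely many times in each of the two directions. The theorem is a statement about the Riemann map, and does not apply to infinitely connected domains such as the complement of a Cantor set. We show that the dichotomy persists whatever the connectivity, provided that the complement is uniformly perfect (Definition \ref{up.def}). This class contains all simply connected domains other than $\CC$, the complements of self-similar Cantor sets, and the Fatou components of rational maps.

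Let $\Omega\subset\CC$ be a domain and let $X$ be Brownian motion started in $\Omega$. We write $\tau$ for its exit time, $z=X_\tau$ for its exit point, and $\omega$ for harmonic measure, which is the law of $z$. For $0\le t<\tau$, let $\theta_t$ be the increment of $\arg(X_s-z)$ over $0\le s\le t$. Fix a Borel set $S$ of zero length such that $\omega$ is absolutely continuous with respect to length off $S$. Thus $S$ carries the singular part of $\omega$.

We prove the following theorem.

\begin{theorem}\label{main.thm}
Let $\Omega\subset\CC$ be a domain whose complement in the Riemann sphere is uniformly perfect. Then the following hold almost surely.
\begin{itemize}
\item[(i)] If $z\in S$, then $\limsup_{t\uparrow\tau}\theta_t=+\infty$ and $\liminf_{t\uparrow\tau}\theta_t=-\infty$.
\item[(ii)] If $z\notin S$, then $\theta$ is bounded, $\limsup_{t\uparrow\tau}\theta_t-\liminf_{t\uparrow\tau}\theta_t=\pi$, and $z$ is a vertex of an open triangle contained in $\Omega$.
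\end{itemize}
\end{theorem}

In particular, if $\partial\Omega$ is uniformly perfect and has zero length, then almost every path spirals in both directions.

The proof has two independent parts. The first excludes that $\theta_t\to-\infty$. Loops around components of the complement can be run in either direction, but the geometry may also force a rotation at each scale, and we must show that this does not produce a drift. In the simply connected case this follows because the argument of the derivative of the Riemann map is harmonic. In general the winding depends on the homotopy class of the path. Nevertheless, in Theorem \ref{harmonic.thm} we construct a single-valued harmonic function on the domain that predicts the winding up to a bounded error, with probability bounded below. The construction rests on an identity for the mean winding, on the almost additivity of mean windings of conditioned paths, and on total positivity. The second part treats the case in which $\limsup\theta_t$ is finite. We show that the path must then stay away from the critical points of the Green function, and deduce that it stays in a simply connected subdomain (Theorem \ref{rigid.thm}). There McMillan's theorem applies. Both parts use last exit times, at which the past of the path is not biased by the event under study.

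We turn to earlier work. McMillan's theorem dates from 1969, and \cite{GM} gives an account of its role in the theory of harmonic measure. Burdzy \cite{Bu} studied twist points on the Brownian trace. Rates of rotation in simply connected domains are treated in \cite{BG} and the references there. Finitely connected domains without punctures reduce to the simply connected case by localization. For infinitely connected domains, the closest work we know of is that of Bishop \cite{Bi1}, who studied how a Brownian path leaves a domain whose complement lies on a line; see also his problem list \cite{Bi2}. Granados and O'Neill \cite{GO} and O'Neill \cite{ON} developed an approach to twisting that avoids the Riemann map, and \cite{ON} reproves McMillan's theorem in this way for simply connected domains. The idea of integrating the argument against harmonic measure, which we use in Lemma \ref{mean.lem}, is theirs. Lemma \ref{band.lem} adapts the level set decomposition of Cranston and McConnell \cite{CM}. The total positivity in Lemma \ref{logconcave.lem} goes back to Karlin and McGregor \cite{KM} and Fomin \cite{Fo}.

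We have not been able to treat completely arbitrary plane domains. Lemmas \ref{mean.lem}, \ref{triangle.lem} and \ref{logconcave.lem} hold with absolute constants, but Sections \ref{meet.sect}, \ref{rigid.sect} and \ref{proof.sect} use uniform perfectness.

\section{Preliminaries}

\subsection{Notation}
Let $D$ be a bounded domain and $x\in D$.
\begin{itemize}
\item We set $\delta(x)=\dist(x,\partial D)$, and $B_x$ is the closed disc with center $x$ and radius $\delta(x)/2$. The hyperbolic distance in $D$ is denoted by $d$.
\item $G(x,y)=G_x(y)$ is the Green function, with singularity $-\log|x-y|$.
\item $\PP^x$ is the law of Brownian motion started at $x$ and stopped on leaving $D$, and $\omega^x$ is its exit law.
\item If $\gamma$ is a path that avoids $\zeta$, then $\wind(\gamma,\zeta)$ is the total increment of $\arg(\gamma-\zeta)$. Integrals of $1$-forms along Brownian paths are Stratonovich integrals.
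\item $\DD$ is the unit disc and $\TT=\partial B(0,2)$.
\end{itemize}

\subsection{Potential theory in uniformly perfect domains}
\begin{definition}\label{up.def}
A closed subset of the Riemann sphere with at least two points is {\bf uniformly perfect} if the ring domains that separate it have bounded moduli. We call a domain $D=B(0,2)\setminus K$ {\bf admissible} if $K$ is a nonempty compact subset of $B(0,2)$ and there is $c_*>0$ such that
\begin{equation}\label{cdc.eq}
\PP^y\big(X\text{ leaves $D$ before it leaves }B(\zeta,2r)\big)\ge c_*
\end{equation}
for all $\zeta\in\partial D$, $r>0$ and $y\in D$ with $|y-\zeta|\le r$.
\end{definition}

Uniform perfectness is equivalent to a scale invariant lower bound for capacity \cite{Po}, and therefore gives \eqref{cdc.eq}. A M\"obius map changes $\theta_t$ by a convergent quantity. So in Theorem \ref{main.thm} we may assume that $\infty\in\Omega$ and that the complement $K$ lies in $\DD$. The path is then eventually in the admissible domain $\Omega\cap B(0,2)$. By the Markov property at rational times, it suffices to prove the theorem for admissible domains.

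From now on $D$ is admissible. Unless we say otherwise, $c$, $C$ and implicit constants depend only on $c_*$. The first statement below follows by iterating \eqref{cdc.eq}. The other two are theorems of Ancona and of Beardon and Pommerenke.

\begin{lemma}[\cite{An,BP,Po}]\label{basic.lem}\
\begin{itemize}
\item[(a)] $G(x,y)=\log(\delta(x)/|x-y|)+O(1)$ for $y\in B_x$, and $G(x,y)\lesssim(\delta(x)/|x-y|)^{c}$ for $y\notin B_x$. Hence $\PP^x(X\text{ hits }B_y)\approx\min(G(x,y),1)$.
\item[(b)] $\int_D\varphi^2\delta^{-2}\lesssim\int_D|\nabla\varphi|^2$ for $\varphi\in W^{1,2}_0(D)$.
\item[(c)] The hyperbolic metric of $D$ is comparable to $|dy|/\delta(y)$.
\end{itemize}
\end{lemma}

We record three consequences. Applying (b) to $\min(G_x,t)$, whose energy is $2\pi t$, gives
\begin{equation}\label{hardy.eq}
\int_D\min(G_x,t)^2\,\delta^{-2}\lesssim t .
\end{equation}
The set $\{G_x>t\}$ is connected and contains $x$. If it contains $y$, then $G_x\gtrsim t$ on a chain of about $d(x,y)$ Whitney discs. So \eqref{hardy.eq} yields
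\begin{equation}\label{decay.eq}
G(x,y)\lesssim 1/d(x,y).
\end{equation}
Finally, apply the Cauchy--Schwarz inequality on each annulus $|y-x|\approx2^j\delta(x)$, using (a) and \eqref{hardy.eq} with $t\approx2^{-cj}$. This gives
\begin{equation}\label{green.eq}
\int_D\frac{G(x,y)}{\delta(y)\,(|x-y|+\delta(y))}\,dy\lesssim1 .
\end{equation}

\subsection{The past and the future of a path}\label{past.sect}
We use two measures $\bP$ on Brownian paths in $D$, each with an associated function $h$.
\begin{itemize}
\item[(E)] $\bP$ is the excursion measure from $\TT$ (see \cite[Chapter 5]{La}), and $h(y)=\omega^y(\TT)$. It gives finite mass to the paths that end on $K$.
\item[(P)] $\bP=\PP^p$ for some $p\in D$, and $h=G_p$.
\end{itemize}
Doob's $h$-process from $x$ has drift $\nabla\log h$ and occupation density $G_xh/(\pi h(x))$. Let $\QQ^x$ be the law of its time reversal $\eta$, a path from $\TT$ or from $p$ to $x$. Under $\QQ^x\otimes\PP^x$ we denote the second path by $\beta$ and its exit point by $z$. We think of $\eta$ as the past and of $\beta$ as the future. Indeed, for $F\ge0$,
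\begin{equation}\label{split.eq}
\int\!\!\int_0^\tau F\big(X[0,t],X[t,\tau]\big)\,dt\,d\bP=\text{const}\int_Dh(y)\,(\QQ^y\otimes\PP^y)(F)\,dy .
\end{equation}

\begin{remark}[Change of pole]\label{pole.rmk}
Suppose that $h$ is harmonic in a disc $B(x,2r)\subset D$ and $y\in B(x,r)$. The segment $[y,x]$ identifies homotopy classes of paths ending at $y$ with those of paths ending at $x$. The weight $h(y)\QQ^y(\cdot)$ of a set of classes is harmonic in $y$. By Harnack's inequality, for each $\zeta\in\partial D$, the law of $\wind(\eta,\zeta)$ under $\QQ^y$ is comparable to a translate, by at most $\pi$, of its law under $\QQ^x$. Also $\omega^y\approx\omega^x$.
\end{remark}

\begin{lemma}[Last exit]\label{last.lem}
Let $c_1>0$, let $H\subset D$ be open, let $\A$ be a measurable set of futures, and let $\mathcal P(\eta,\beta)$ be a measurable property. Assume that
\begin{itemize}
\item $\PP^y(\A)\ge c_1$ whenever $\dist(y,H)<c_1\delta(y)$, and
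\item $\QQ^y(\mathcal P(\cdot,\beta))\ge c_1$ whenever $\beta\in\A$ starts at $y$.
\end{itemize}
Then, with a constant depending on $c_1$,
\[\bP\big(\exists\,t:\ X[t,\tau]\in\A\text{ and }\mathcal P(X[0,t],X[t,\tau])\big)\gtrsim\bP(X\text{ hits }H).\]
\end{lemma}
\begin{proof}
Mark times at the Poisson rate $\delta(X_t)^{-2}$, and call a mark $t$ good if $X[t,\tau]\in\A$. After hitting $H$, with probability bounded below, the next mark occurs at a point $y$ with $\dist(y,H)<c_1\delta(y)$. So the paths with a good mark have measure $\gtrsim\bP(X\text{ hits }H)$. By monotone convergence we may count only marks at which $X$ lies in a fixed compact subset of $D$. Then there is a last good mark $L$. Whether a mark $t$ equals $L$ depends only on $X[t,\tau]$ and on the later marks. By \eqref{split.eq} and the Mecke formula for Poisson processes, the conditional law of $X[0,L]$ given $X[L,\tau]$ is $\QQ^{X_L}$. The second assumption finishes the proof.
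\end{proof}

\section{Intersections of the past and the future}\label{meet.sect}
The past and the future rarely meet far from $x$. As a result, the winding of the past about the exit point is close to its winding about $x$. To state this, let $\sigma$ be the first time at which $\eta$ hits $B_x$, and set
\[N=\wind(\eta[0,\sigma],x).\]

\begin{lemma}\label{meet.lem}\
\begin{itemize}
\item[(a)] In case (P), suppose that $d(p,x)\ge C$. The probability that $\eta$ and $\beta$ meet at a point $y$ with $d(x,y)>R$ tends to $0$ as $R\to\infty$, uniformly in $p$ and $x$.
\item[(b)] In case (E), $\EE|\wind(\eta,z)-N|\lesssim1$.
\end{itemize}
\end{lemma}

Both statements come from the following estimate.

\begin{lemma}\label{band.lem}
Let $D'=D\setminus B_x$ in case (E). Let $D'=D\setminus(B_x\cup B_p)$ in case (P), with $d(p,x)\ge C$. Then for $t>0$
\[\int_{D'\cap\{G_x\le t\}}G_x^2\,h\,\delta^{-2}\lesssim t^{1/2}h(x).\]
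\end{lemma}
\begin{proof}
Let $\rho=G_x/h$. The function $\divg(h^2\nabla\rho)$ equals $-2\pi h(x)$ times the point mass at $x$, plus, in case (P), a point mass at $p$, where $\rho=0$. Testing with truncations of $\rho$ gives
\[\int_{\{a<\rho<b\}}h^2|\nabla\rho|^2\le2\pi h(x)(b-a).\]
Let $\varphi=hf(\rho)$, where $f(s)=\sqrt s\,\chi(s/a)$ and $\chi\in C_c^\infty(1/4,2)$ equals $1$ on $[1/2,1]$. Since $h$ is harmonic on the support of $\varphi$, we have $\int|\nabla\varphi|^2=\int h^2|\nabla f(\rho)|^2\lesssim h(x)$. By Hardy's inequality,
\begin{equation}\label{band.eq}
\int_{\{a/2<\rho\le a\}}G_x\,h\,\delta^{-2}\lesssim h(x),\qquad a>0 .
\end{equation}
To justify these steps, first replace $G_x$ by the Green function of a smooth domain compactly contained in $D$, and then use Fatou's lemma.

Harnack's inequality and \eqref{band.eq} give $G_xh\lesssim h(x)$ on $D'$. The maximum principle gives $h(x)\rho\lesssim1$ there. On the part of $D'$ where $h(x)\rho\approx2^{-j}$ we thus have $G_x^2=\rho\,G_xh\lesssim2^{-j}$. Using \eqref{band.eq} again, the integral in the lemma is at most a constant times $h(x)\sum_{j\ge-C}\min(t,2^{-j/2})\lesssim t^{1/2}h(x)$.
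\end{proof}

\begin{proof}[Proof of Lemma \ref{meet.lem}]
If $h$ is harmonic in $B(y,\frac34\delta(y))$, then
\begin{equation}\label{hit.eq}
\QQ^x(\eta\text{ meets }B_y)\lesssim\min(G(x,y),1)\,h(y)/h(x).
\end{equation}
For (a), cover $\{d(x,\cdot)>R\}$ by Whitney discs. On these $G_x\lesssim1/R$, by \eqref{decay.eq}. We multiply the probabilities that $\eta$ and $\beta$ hit a disc, and sum. By \eqref{hit.eq} and Lemma \ref{band.lem}, the discs away from $p$ contribute $O(R^{-1/2})$. The boundedly many discs near $p$ contribute $O(1/R)$.

For (b), fix a smooth $\chi$ that vanishes on $[0,1/8]$ and equals $1$ on $[1/4,\infty)$. For $y\in D$ define a $1$-form in the variable $\xi$, and a regularized winding, by
\[\alpha_y=\chi\big(|\xi-y|/\delta(y)\big)\,d\arg(\xi-y),\qquad w(y)=\int_\eta\alpha_y .\]

We first show that $\EE|w(x)-N|\lesssim1$. The difference is the integral of $\alpha_x$ along the part of $\eta$ after $\sigma$. This part is a $G_x$-process started at a point $b\in\partial B_x$. On the support of $\alpha_x$, its occupation density is $\lesssim G_b$ and its drift is $\lesssim1/\delta$. Moreover $\divg\alpha_x=0$ and $|\alpha_x(\xi)|\lesssim(|\xi-b|+\delta(\xi))^{-1}$. So \eqref{green.eq} bounds both the drift term and the variance of the martingale term in It\^o's formula.

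Next let $Y_0=x$, and let $Y_{n+1}$ be the point at which $\beta$, after reaching $Y_n$, leaves $B(Y_n,\delta(Y_n)/10)$. Then $Y_n\to z$ and $w(Y_n)\to\wind(\eta,z)$. Write $y=Y_n$ and $y'=Y_{n+1}$. We have
\[\alpha_{y'}-\alpha_y=d\phi_n+\kappa_n .\]
Here $\phi_n$ is a smooth function that agrees off $B_y$ with the principal argument of $(\xi-y')/(\xi-y)$. The form $\kappa_n$ is supported in $B_y$, with $|\kappa_n|+\delta(y)|\nabla\kappa_n|\lesssim1/\delta(y)$. The $h$-process started in $B_y$ spends expected time $\lesssim\delta(y)^2$ in $B_y$. By It\^o's formula, the conditional expectation of $|\int_\eta\kappa_n|$ given $\beta$ is therefore bounded by the right side of \eqref{hit.eq}.

It remains to treat $\int_\eta d\phi_n=\phi_n(x)-\phi_n(a)$, where $a\in\TT$ is the starting point of $\eta$. The sums $\sum\phi_n(a)$ telescope to increments of $\arg(a-\cdot)$ within $B(0,2)$, so they are at most $\pi$ in absolute value. Also $|\phi_n(x)|\lesssim\delta(y)/(|x-y|+\delta(y))$. During each step, $\beta$ spends expected time $\approx\delta(y)^2$ near $y$. Summing over $n$, we find
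\[\EE|\wind(\eta,z)-w(x)|\lesssim1+\int_D\Big(\frac{\min(G_x(y),1)h(y)}{h(x)}+\frac{\delta(y)}{|x-y|+\delta(y)}\Big)\frac{G_x(y)}{\delta(y)^2}\,dy .\]
This is bounded, by Lemma \ref{basic.lem}(a), Lemma \ref{band.lem} and \eqref{green.eq}.
\end{proof}

\section{A harmonic function that predicts the winding}
Throughout this section we are in case (E). Our aim is the following result.

\begin{theorem}\label{harmonic.thm}
There is a harmonic function $u$ on $D$ such that, for every $x\in D$,
\[(\QQ^x\otimes\PP^x)\big(\wind(\eta,z)\ge u(x)-C\big)\ge c .\]
\end{theorem}

In the three lemmas that follow we assume that $D$ is \emph{smooth}, meaning that it is bounded by finitely many disjoint analytic Jordan curves. For $\zeta\in\partial D$, let $\zeta^*\notin\overline D$ be obtained by moving $\zeta$ a small fixed distance along the outer normal. The segment $[\zeta,\zeta^*]$ does not meet $D$. Hence, for every path $\gamma$ in $D$,
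\begin{equation}\label{star.eq}
|\wind(\gamma,\zeta)-\wind(\gamma,\zeta^*)|\le2\pi .
\end{equation}

\begin{lemma}[Mean winding]\label{mean.lem}
If $D$ is smooth, then $|\EE^x\wind(X[0,\tau],z^*)|\le2\pi$ for all $x\in D$.
\end{lemma}
\begin{proof}
Let $A_t=\int\wind(X[0,t],\zeta)\,d\omega^{X_t}(\zeta)$. This is the conditional expectation of $\theta_t$ given the path up to time $t$. After a stopping time, and while $X$ stays in a small disc, we have $A_t=F(X_t,X_t)$ with
\[F(y,y')=\int\big(\arg(y-\zeta)+c(\zeta)\big)\,d\omega^{y'}(\zeta),\]
where $c$ is a bounded function determined by the past. The function $F$ is harmonic in each variable. Let
\[\Gamma(y,y')=\int\log|y-\zeta|\,d\omega^{y'}(\zeta)=\log|y-y'|+G(y,y').\]
By the Cauchy--Riemann equations, the Laplacian of $F(y,y)$ is the value on the diagonal of $2(\partial_{y_1}\partial_{y_2'}-\partial_{y_2}\partial_{y_1'})\Gamma$. This vanishes because $\Gamma$ is symmetric. So $A$ is a local martingale.

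The number of successive displacements of any fixed size that $X$ makes before time $\tau$ is integrable. It bounds the winding about any point that stays at a fixed distance from the path. It follows that $\EE^x\theta_T=\EE^xA_T=0$ when $T$ is the exit time from a compactly contained subdomain. It also follows that $\sup_t|\wind(X[0,t],z^*)|$ is integrable. Now use \eqref{star.eq} and let $T\uparrow\tau$.
\end{proof}

For $\zeta\notin\overline D$, let $W(x;\zeta)$ be the mean of $\wind(\eta,\zeta)$ under $\QQ^x$. Let $W(x,y;\zeta)$ be the mean winding about $\zeta$ of the $G_y$-process from $x$ to $y$. Write $f\wedge g=f\nabla g-g\nabla f$. By It\^o's formula, these two means are the integrals of $\nabla\arg(\cdot-\zeta)$ against the vector fields
\[J_x=\frac{h\wedge G_x}{2\pi h(x)},\qquad J_{x,y}=\frac{G_x\wedge G_y}{2\pi G(x,y)} .\]

\begin{lemma}[Almost additivity]\label{triangle.lem}
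If $D$ is smooth, $x\ne y$ and $\zeta\notin\overline D$, then
\[|W(x;\zeta)+W(x,y;\zeta)-W(y;\zeta)|\le8\pi .\]
\end{lemma}
\begin{proof}
If $|\zeta|>2$, each term is at most $\pi$ in absolute value. So let $|\zeta|<2$. Put $J=J_x+J_{x,y}-J_y$ and $\lambda^2=h(x)h(y)/G(x,y)$, and define
\[u_0=\frac h\lambda,\qquad u_1=\frac{\lambda G_x}{h(x)},\qquad u_2=\frac{\lambda G_y}{h(y)},\qquad v=u_1-u_2,\qquad w=u_2-u_0 .\]
Then
\[2\pi J=u_0\wedge u_1+u_1\wedge u_2+u_2\wedge u_0=v\wedge w .\]
The field $J$ is divergence free. It has only logarithmic singularities at $x$ and $y$, because $w(x)=0$ and $(v+w)(y)=0$. It vanishes on the inner boundary curves. Hence $J$ is the rotated gradient of a continuous single-valued function $\psi$, which we extend by constants into the holes of $D$. Integrating by parts, the quantity to be estimated is
\[\pm\Big(2\pi\psi(\zeta)-\int_\TT\psi\,d\arg(\cdot-\zeta)\Big).\]
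It therefore suffices to show that $\osc\psi\le4$.

Let $Z=\{v=0\}\cap D$. Consider a regular value $t$ in the range of $\psi$ that is not taken at $x$, at $y$, or in a hole. If $\{\psi=t\}$ missed $Z\cup\TT$, it would contain a closed orbit of $J$ in $\{v\neq0\}$. This is impossible, because there $2\pi J=v^2\nabla(w/v)$, so that $w/v$ is strictly monotone along the orbit. By Sard's theorem, $\psi(Z\cup\TT)$ contains almost every value of $\psi$. So $\osc\psi$ is at most the total absolute flux of $J$ across $Z\cup\TT$.

On $Z$ we have $2\pi|J|\le(u_0+u_2)|\nabla v|$. In the domain $\{v>0\}$, the function $v$ is $\lambda/h(x)$ times the Green function with pole $x$, and $u_0$ and $u_2$ are harmonic. Since $u_0(x)=u_2(x)=h(x)/\lambda$, Green's formula gives $\int_Zu_i|\nabla v|\le2\pi$ for $i=0,2$. So the flux across $Z$ is at most $2$. On $\TT$ we have $2\pi|J|\le u_0(|\nabla u_1|+|\nabla u_2|)$, and the flux there is also at most $2$.
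\end{proof}

A bound for a mean is useful to us only if the mean is not carried by rare paths. The next lemma rules this out.

\begin{lemma}[Log-concavity]\label{logconcave.lem}
If $D$ is smooth, then $N$ is integrable, and each of the events $\{N\ge\EE N-10\pi\}$ and $\{N\le\EE N+10\pi\}$ has $\QQ^x$-probability at least $1/e$.
\end{lemma}
\begin{proof}
Lift $D\setminus B_x$ by $\log(\cdot-x)$. The result is a periodic strip with holes. Parametrize the two edges of the strip, which lie over $\TT$ and $\partial B_x$, by their imaginary parts $a$ and $b$. Let $P_a$ be the Poisson kernel with pole $a$, and let $k(a,b)$ be its normal derivative at $b$. Condition on the two endpoints of $\eta[0,\sigma]$, and let $a$ and $b$ be lifts of them. Then $N$ takes the values $b-a+2\pi j$, $j\in\mathbb Z$, with probabilities proportional to $k(a,b+2\pi j)$.

We claim that
\begin{equation}\label{tp.eq}
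k(a,b)\,k(a',b')\ge k(a,b')\,k(a',b),\qquad a<a',\ b<b' .
\end{equation}
Otherwise, for some $s>0$, the function $P_{a'}-sP_a$ is positive near $b$ and negative near $b'$. By the maximum principle, the component of its positivity set next to $b$ reaches $a'$. Likewise, the component of its negativity set next to $b'$ reaches $a$. Two disjoint connected sets in a strip cannot do this.

Take $a'=a+2\pi$ in \eqref{tp.eq} and use periodicity. We see that $k(a,b+2\pi j)$ is log-concave in $j$. Moreover, \eqref{tp.eq} shows that the law of the lifted endpoint increases stochastically with $a$, and it is shifted by $2\pi$ when $a$ is. The same holds with the roles of $a$ and $b$ exchanged. Hence the conditional laws of $N$ lie stochastically between two translates of one of them, and all the conditional means lie within $8\pi$ of each other.

Finally, let $j$ be an integer random variable with a log-concave law. Its tail $T(n)=\PP(j\ge n)$ is log-concave, and we extend $\log T$ by linear interpolation. Since $\PP(T(j)\le s)\le s$, Jensen's inequality gives $\log T(\EE j)\ge\EE\log T(j)\ge-1$. Thus $\PP(j\ge\EE j-1)\ge1/e$. The same applies to $-j$, and the lemma follows.
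\end{proof}

\begin{proof}[Proof of Theorem \ref{harmonic.thm}]
Suppose first that $D$ is smooth. Let $y$ tend to $\zeta\in\partial D$ along the normal. The fields $J_{x,y}$ converge in $L^1$ to the corresponding field for Brownian motion from $x$ conditioned to exit at $\zeta$. Set $M(\zeta)=\limsup_{y\to\zeta}W(y;\zeta^*)$, which does not depend on $x$. Lemma \ref{triangle.lem} gives
\[\big|W(x;\zeta^*)+\EE^x[\wind(X[0,\tau],\zeta^*)\mid z=\zeta]-M(\zeta)\big|\le8\pi .\]
Define $u(x)=\int M\,d\omega^x$. Integrate the last inequality against $\omega^x$, and use Lemma \ref{mean.lem} and \eqref{star.eq}. We obtain $|\EE\wind(\eta,z)-u(x)|\le12\pi$. By Lemma \ref{meet.lem}(b), $|\EE N-u(x)|\lesssim1$. Lemma \ref{logconcave.lem}, Lemma \ref{meet.lem}(b) and Chebyshev's inequality now show that
\begin{equation}\label{both.eq}
\text{the events }\{\wind(\eta,z)\ge u(x)-C\}\text{ and }\{\wind(\eta,z)\le u(x)+C\}\text{ have probability at least }c .
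\end{equation}

In general, let $D_n=\{h>t_n\}$, where $t_n\downarrow0$ are regular values of $h$. These domains are smooth, and they are admissible with a uniform constant. Indeed, every hole of $D_n$ is a continuum that meets $K$. At $\zeta\in\partial D_n$ we may use this continuum at scales below $10\dist(\zeta,K)$, and \eqref{cdc.eq} at larger scales. Let $u_n$ be the function constructed above for $D_n$. The past in $D_n$ is the past in $D$ conditioned on an event whose probability tends to $1$, and the exit points from $D_n$ converge to $z$. So the laws of $\wind(\eta,z)$ in $D_n$ converge to the law in $D$. By Remark \ref{pole.rmk} they are tight, locally uniformly in $x$. Then \eqref{both.eq} shows that the $u_n$ are locally bounded. Any subsequential limit $u$ has the required property.
\end{proof}

\section{Rigid points and simply connected subdomains}\label{rigid.sect}
In this section we are in case (P), and constants may depend on $D$ but not on $p$. We write $\Theta=\limsup_{t\uparrow\tau}\theta_t$.

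\begin{definition}
A point $p\in D$ is {\bf $\epsilon$-rigid} if there is a real Borel function $m$ on $\partial D$ such that $\PP^p(|\Theta-m(z)|<1)\ge1-\epsilon$.
\end{definition}

\begin{theorem}\label{rigid.thm}
There is $\epsilon_0\in(0,1/4)$ with the following property. If $p$ is $\epsilon_0$-rigid, then there is a simply connected domain $U\subset D$ such that $\PP^p(X_t\in U\text{ for all }t<\tau)\ge1/2$.
\end{theorem}

For a small constant $c_0\in(0,1)$, consider the set of almost critical points
\[\B=\{x\in D\setminus\{p\}:\ \delta(x)|\nabla G_p(x)|\le c_0G_p(x)\}.\]
By Lemma \ref{basic.lem}(a), $|x-p|\gtrsim\delta(x)$ on $\B$, with a constant independent of $c_0$. We first show that at a point of $\B$ the winding of the past is not determined by the exit point. Note that, for fixed $\zeta$, the variable $\wind(\eta,\zeta)$ takes its values in a coset of $2\pi\mathbb Z$.

\begin{lemma}\label{critical.lem}
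If $c_0$ is small enough, the following holds for all $p\in D$ and $x\in\B$. The set of $\zeta$ for which the $\QQ^x$-law of $\wind(\eta,\zeta)$ has no atom of mass greater than $1-c_0$ has $\omega^x$-measure at least $c_0$.
\end{lemma}
\begin{proof}
Suppose that the statement fails for $c_0=1/k$ at points $p_k$ and $x_k$. Let $\pi_k:\DD\to D$ be a universal covering map with $\pi_k(0)=x_k$. The homotopy classes of paths from $p_k$ to $x_k$ correspond to the points $q\in\pi_k^{-1}(p_k)$, and their probabilities are proportional to $G_\DD(0,q)$. We pass to subsequences freely.

\emph{Case 1: there are non-contractible loops at $x_k$ of bounded hyperbolic length.} Then there is a simple non-contractible closed curve $\Lambda$ of bounded length at bounded distance from $x_k$. Along $\Lambda$ we have $\delta\approx\delta(x_k)$. Among the points of $\partial D$ inside $\Lambda$, let $\zeta_1$ be one that is closest to $\Lambda$, and let $r\approx\delta(x_k)$ be its distance to $\Lambda$. The disc $B(\zeta_1,r)$ lies inside $\Lambda$. Following a shortest segment from $\Lambda$ to $\zeta_1$ and then using \eqref{cdc.eq}, we find $\omega^{x_k}(B(\zeta_1,r))\gtrsim1$. For $\zeta$ in this disc, adding a circuit of $\Lambda$ to $\eta$ changes $\wind(\eta,\zeta)$ by $\pm2\pi$. It changes the probability of each homotopy class by a bounded factor, since it moves the base point in $\DD$ by a bounded distance. So consecutive atoms have comparable masses. This is a contradiction for large $k$.

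\emph{Case 2: the injectivity radius at $x_k$ tends to infinity.} Let $\Delta_R\subset\DD$ be the hyperbolic disc of radius $R$ about $0$. For fixed $R$ and large $k$, the map $\pi_k$ takes $\Delta_R$ isometrically onto a ball about $x_k$. Put $g_k=G_{p_k}\circ\pi_k/G_{p_k}(x_k)$. By Lemma \ref{basic.lem}(c), $\nabla g_k(0)\to0$.

If $d(p_k,x_k)$ were bounded, let $q_k$ be the lift of $p_k$ closest to $0$. By \eqref{decay.eq} and the maximum principle, $G_{p_k}\circ\pi_k-G_\DD(\cdot,q_k)\to0$ locally uniformly. This contradicts $\nabla g_k(0)\to0$. So $d(p_k,x_k)\to\infty$, and $g_k$ converges to the Poisson integral of a probability measure $\nu$ on $\partial\DD$. Its gradient at $0$ vanishes, so $\nu$ is not a point mass.

Take two pasts $\eta,\eta'$ and two futures $\beta,\beta'$ at $x_k$, all independent, and let $z,z'$ be the two exit points. Run the four paths from $x_k$ until they leave $\pi_k(\Delta_{R'})$. As $k\to\infty$ and then $R'\to\infty$, the arguments of the lifted endpoints converge in law. The limit law is $\nu$ for the pasts and is uniform for the futures. So there is $a>0$ such that, for large $R'$ and then large $k$, the endpoints of the pasts separate those of the futures with probability at least $a$.

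By Lemma \ref{meet.lem}(a) we can fix $R$ so that, with probability at least $1-a/4$, no past meets a future outside $\pi_k(\Delta_R)$. Then we can fix $R'$ so that, with probability at least $1-a/4$, none of the four paths returns to $\pi_k(\Delta_R)$ after leaving $\pi_k(\Delta_{R'})$. For the futures this follows from \eqref{decay.eq}. For the pasts we use in addition that $g_k$ is bounded on $\Delta_R$.

Suppose that all three events occur. Consider the closed curve formed by $\eta$ and the reversal of $\eta'$, and the path from $z'$ to $z$ formed by $\beta'$ and $\beta$. Their intersection number is that of two crosscuts of a disc with alternating endpoints, and so it is $\pm1$. Thus, with probability at least $a/2$,
\[\wind(\eta,z)\ne\wind(\eta',z)\quad\text{or}\quad\wind(\eta,z')\ne\wind(\eta',z').\]
By our assumption, each of these two events has probability at most $3/k$. This is again a contradiction.
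\end{proof}

We now fix $c_0$ as in Lemma \ref{critical.lem}.

\begin{lemma}\label{avoid.lem}
If $p$ is $\epsilon$-rigid and $R>0$, then $\PP^p\big(d(X_t,\B)<R\text{ for some }t<\tau\big)\le C_R\,\epsilon$.
\end{lemma}
\begin{proof}
By Remark \ref{pole.rmk}, the conclusion of Lemma \ref{critical.lem} holds, with a smaller constant $c$, at every point of the discs $B(x,3c\delta(x))$, $x\in\B$. Let $H$ be the union of the discs $B(x,c\delta(x))$. Let $\A$ be the set of futures $\beta$ such that, if $\beta$ starts at $y$ and ends at $z$, the $\QQ^y$-law of $\wind(\eta,z)$ has no atom of mass greater than $1-c$. For the concatenation of $\eta$ and $\beta$ we have $\Theta=\wind(\eta,z)+\Theta(\beta)$. Given $\beta$, the inequality $|\Theta-m(z)|<1$ therefore holds for at most one value of $\wind(\eta,z)$. We apply Lemma \ref{last.lem}, taking for $\mathcal P$ the failure of this inequality, and obtain $\PP^p(X\text{ hits }H)\lesssim\epsilon$. Finally, from any point within distance $R$ of $\B$, Brownian motion hits $H$ with probability at least $c(R)>0$.
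\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid.thm}]
Let $p$ be $\epsilon$-rigid, with $\epsilon$ small. Lemma \ref{avoid.lem} and Lemma \ref{basic.lem}(a) give $G_p\lesssim\epsilon$ on $\B$.

We use Green lines \cite{BC}. Let $G_p^*$ be a harmonic conjugate of $G_p$, and let $\Phi$ be the inverse, near $0$, of $\exp(-G_p-iG_p^*)$. Then $\Phi$ continues analytically along each radius of $\DD$ until its image reaches a critical point of $G_p$. The radii are mapped to distinct gradient lines of $G_p$. So $\Phi$ is univalent on the resulting star-shaped domain, and $G_p(\Phi(w))=-\log|w|$. Let $1-\ell(s)$ be the first $r$ for which $\Phi(re^{is})\in\B$, with $\ell(s)=0$ if there is none. Then $\ell\lesssim\epsilon$. Define
\[\varrho(t)=\sup_s\,(\ell(s)-|t-s|)_+,\qquad\Sigma=\{re^{it}:0\le r<1-\varrho(t)\},\qquad U=\Phi(\Sigma).\]
The function $\varrho$ is $1$-Lipschitz and small. So $\Sigma$ is a Lipschitz domain with absolute constants, and $U$ is simply connected. Until it leaves $U$, the path $X$ is the image of a time-changed Brownian motion in $\Sigma$. If that motion exits on $\partial\DD$, then $G_p(X_t)\to0$, and so $X$ stays in $U$ until time $\tau$. It remains to show that the part of $\partial\Sigma$ over $O=\{\varrho>0\}$ has small harmonic measure in $\Sigma$.

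Given $t\in O$, choose $s$ with $\ell(s)-|t-s|>\frac9{10}\varrho(t)$. Then $\varrho(s)\le\frac{10}9\ell(s)$. Hence $\ell(s)/2\le\varrho\le2\ell(s)$ on the arc $I_s=\{t':|t'-s|<\ell(s)/2\}$. The doubles of these arcs cover $O$, so their union $O'$ satisfies $|O|\lesssim|O'|$.

Let $w\in\Sigma$ satisfy $\arg w\in I_s$ and $1-|w|\le3\ell(s)$. Join $w$ to $(1-\ell(s))e^{is}$ by moving radially to the circle of radius $1-3\ell(s)$, then along this circle, and then radially outwards. The image of this path avoids $\B$ until its last point. Off $\B$ we have
\[\frac{|\Phi'(w)|}{\delta(\Phi(w))}\le\frac1{c_0|w|\log(1/|w|)} .\]
So the image has bounded hyperbolic length, and $d(\Phi(w),\B)\le C$. By Lemma \ref{avoid.lem}, the part of $\partial\Sigma$ over $O'$ has harmonic measure $\lesssim\epsilon$.

By Lavrentiev's theorem, harmonic measure and length are $A_\infty$-equivalent on $\partial\Sigma$ \cite[Chapter VII]{GM}. Thus $|O|\lesssim|O'|\lesssim\epsilon^c$. A second application shows that the part of $\partial\Sigma$ over $O$ has harmonic measure at most $1/2$ when $\epsilon$ is small.
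\end{proof}

\section{Proof of Theorem \ref{main.thm}}\label{proof.sect}
As explained after Definition \ref{up.def}, we work in an admissible domain $D$. Let $\C$ be the event that $z\notin S$ and that the conclusions of Theorem \ref{main.thm}(ii) hold. We make three claims, valid for every starting point.

\begin{claim}\label{drift.cl}
Almost surely, $\Theta>-\infty$.
\end{claim}

\begin{claim}\label{finite.cl}
Almost surely, if $\Theta$ is finite then $\C$ holds.
\end{claim}

\begin{claim}\label{ac.cl}
Almost surely, if $z\notin S$ then $\theta$ is bounded.
\end{claim}

The theorem follows from these. Claims \ref{ac.cl} and \ref{finite.cl} give (ii). If $z\in S$, then $\C$ fails, and Claims \ref{drift.cl} and \ref{finite.cl} give $\Theta=+\infty$. Applying this to the mirror image of $D$ gives $\liminf\theta_t=-\infty$, which proves (i).

In the proofs of the claims we use L\'evy's zero-one law in the following form. If an event $\E$ is invariant under time shifts, then $\PP^{X_t}(\E)\to\mathbf 1_\E$ almost surely as $t\uparrow\tau$.

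\begin{proof}[Proof of Claim \ref{drift.cl}]
The event $\E=\{\theta_t\to-\infty\}$ is invariant, and $z\in K$ on $\E$. Suppose that it has positive probability. Then $0<\bP(\E)<\infty$ for the excursion measure $\bP$. Let $u$ be as in Theorem \ref{harmonic.thm}. The continuous local martingale $u(X_t)$ cannot tend to $-\infty$. So for some $k$ the event $\E_k=\E\cap\{\limsup u(X_t)>-k\}$ has positive measure. For small $\epsilon,r>0$, let
\[H=\{x\in D:\ u(x)>-k,\ \PP^x(\E)>1-\epsilon,\ \dist(x,K)<r\}.\]
Almost every path in $\E_k$ hits $H$.

Let $x\in H$ and $y\in B_x$. By Theorem \ref{harmonic.thm} and Remark \ref{pole.rmk}, the set of $\zeta$ such that
\begin{equation}\label{good.eq}
\QQ^y\big(\wind(\eta,\zeta)\ge-k-C\big)\ge c
\end{equation}
has $\omega^y$-measure at least $c$. Also $\PP^y(\E)\ge1-C\epsilon$, by Harnack's inequality. Let $\A$ be the set of futures in $\E$ whose starting point $y$ has $\dist(y,K)<2r$ and whose exit point satisfies \eqref{good.eq}. We fix $\epsilon$ so small that $\PP^y(\A)\ge c/2$ for all $y$ as above. Lemma \ref{last.lem} then gives
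\[\bP\big(\E\cap\{\exists\,t<\tau:\ \dist(X_t,K)<2r,\ \theta_t\ge-k-C\}\big)\gtrsim\bP(\E_k),\]
with a constant independent of $r$. As $r\downarrow0$, the events on the left decrease to the empty set. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Claim \ref{finite.cl}]
Let $p$ be $\epsilon_0$-rigid. With $\PP^p$-probability at least $1/4$, the path stays in the domain $U$ of Theorem \ref{rigid.thm} and $\Theta$ is finite. Lemma \ref{mcmillan.lem} then gives $\PP^p(\C)\ge1/4$.

Now start anywhere, and let $\tau_n\uparrow\tau$ be the exit times from an exhaustion of $D$. Fix an integer $j$. On the event $\{|\Theta-j|<1\}$, the conditional probability of that event given $X[0,\tau_n]$ tends to $1$. So $X_{\tau_n}$ is $\epsilon_0$-rigid for large $n$, with $m(\zeta)=j-\wind(X[0,\tau_n],\zeta)$. Hence $\PP^{X_{\tau_n}}(\C)\ge1/4$ for large $n$. Since $\C$ is invariant, it holds almost surely on $\{|\Theta-j|<1\}$. Take the union over $j$.
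\end{proof}

\begin{proof}[Proof of Claim \ref{ac.cl}]
By Wolff's theorem \cite{Wo}, harmonic measure in the plane is carried by a set of $\sigma$-finite length. By \cite[Theorem 1.1]{AHM}, its restriction to a set of finite length on which it is absolutely continuous is rectifiable. So, off $S$, the measure $\omega$ is carried by countably many Lipschitz graphs. At almost every point $\zeta$ of such a graph $\Gamma$, with respect to length, we have $\sup_r\omega(B(\zeta,r))/r<\infty$. It therefore suffices to prove the claim on the event $\{z\in F\}$, where $F\subset\Gamma\cap\partial D$ is compact and $\omega(B(\zeta,r))\le Ar$ for all $\zeta\in F$ and $r>0$.

Cover $(\Gamma\setminus F)\cap\overline D$ by Whitney arcs $I_j$ of $\Gamma\setminus F$, with lengths $\ell_j\approx\dist(I_j,F)$ and $\sum\ell_j<\infty$. Let $\zeta_j\in F$ be nearest to $I_j$. By \eqref{cdc.eq},
\[\PP(X\text{ hits $I_j$ before time }\tau)\lesssim\omega(B(\zeta_j,C\ell_j))\lesssim A\ell_j .\]
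By the Borel--Cantelli lemma, $X$ hits only finitely many of the arcs. Each of them is at positive distance from $F$. So, if $z\in F$, the path eventually stays on one side of $\Gamma$, and $\theta$ is bounded.
\end{proof}

This completes the proof of Theorem \ref{main.thm}.

\appendix
\section{McMillan's theorem along Brownian paths}
McMillan's theorem \cite[Theorem 1]{Mc} states the following. Let $f$ be univalent in $\DD$. For almost every $\zeta\in\partial\DD$, either $f$ has a finite nonzero angular derivative at $\zeta$, or $\arg(f(w)-f(\zeta))$ is unbounded above and below on every arc ending at $\zeta$. Brownian paths also approach the boundary tangentially, so we include the short deduction of the form used above.

\begin{lemma}\label{mcmillan.lem}
Let $U$ be a bounded simply connected domain and let $S$ be a set of zero length. For Brownian motion in $U$, almost surely, either $\theta$ is unbounded above and below, or $z\notin S$ and the conclusions of Theorem \ref{main.thm}(ii) hold in $U$.
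\end{lemma}
\begin{proof}
Let $f:\DD\to U$ be conformal, and write $X_t=f(w_t)$ with $w_t\to\zeta\in\partial\DD$. The path $w$ contains an arc ending at $\zeta$, so McMillan's second alternative gives our first. Otherwise, we may assume that $\zeta$ lies in a compact set $E$ such that $f$ has a nonzero angular derivative at every point of $E$ and $f'$ is bounded on a star-shaped Lipschitz sawtooth domain $\Sigma$ over $E$. Outside $\Sigma$, the harmonic measure of $E$ is at most $1-c$. By L\'evy's zero-one law, $w_t$ is eventually in $\Sigma$.

The map $f$ is Lipschitz on $\Sigma$. Moving $w\in\Sigma$ radially inwards by $\epsilon|w-\zeta|$ takes it into a Stolz angle at $\zeta$ whose opening depends only on $\epsilon$. Hence
\[f(w)-f(\zeta)=f'(\zeta)(w-\zeta)+o(|w-\zeta|),\qquad w\in\Sigma,\ w\to\zeta .\]
So $\theta_t-\arg(w_t-\zeta)$ converges. By scaling and the zero-one law, $\arg(w_t-\zeta)$ has limiting oscillation $\pi$. The image of a Stolz angle at $\zeta$ contains a triangle with vertex $z$. Finally, the expansion shows that $E$ is a countable union of sets on which $f$ is bi-Lipschitz. Thus $E\cap f^{-1}(S)$ has zero length, and $z\notin S$ almost surely.
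\end{proof}

\end{document}
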